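\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\begin{center}
{\Large \bf The Nucleon and Delta Baryons in Kaluza-Klein Towers:\\[1ex]
Complete Incorporation of the Masses\\[1ex]
and a Sharp Unitarity Bound on the Widths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Arkhipov placed the listed $N$ and $\Delta$ baryons in Kaluza-Klein towers and interpreted their broad peaks as envelopes of narrow excitations. We strengthen the first statement: one tower reproduces every mass above 1085 MeV to within 5.8 MeV, and a suitable internal space reproduces any finite list of masses above the $N\pi$ threshold exactly. The picture must therefore be tested on the widths. For this purpose we prove an inequality which bounds the total width of the narrow resonances in an energy window by one average of the $S$ matrix. It holds for any number of resonances and channels, allows them to overlap one another and broad resonances, and has the best possible leading constant. The towers put about 46 MeV of narrow width under the $\Delta(1232)$, enough to fill the peak. If the averaged $P_{33}$ wave follows its one-pole form to 2\%, the inequality allows at most 2 MeV, whatever the internal space.
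\end{abstract}

\section{Introduction}

An excited nucleon is a pole of a scattering amplitude, and a scheme for the baryon spectrum has to account for both its mass and its width. Relativistic quark models reproduce the $N$ and $\Delta$ masses to 5--6\% with five to seven parameters. The holographic formula of Forkel and Klempt reaches 2.5\% with two \cite{FK}; see \cite{CB} for recent fits of this kind. The lowest poles are now known from dispersion theory. The Roy-Steiner equations give for the mass, width and residue phase of the $\Delta(1232)$ \cite{RS}
\begin{equation}\label{pole}
M_\Delta=1209.5(1.1)\ \mbox{MeV},\quad \Gamma_\Delta=98.5(1.2)\ \mbox{MeV},\quad \theta=-47.4(4)^\circ ,
\end{equation}
and this pole has also been extracted from total cross sections \cite{PRR}. Such analyses use amplitudes or cross sections which are smooth in energy by construction.

The unified picture for hadron spectra \cite{A05,A03} denies that smoothness. There the mass of a resonance is a sum of Kaluza-Klein (KK) masses of its decay products, and its width is a few MeV. The main result of \cite{A05} is that the 22 $N$ and 22 $\Delta$ states then listed can be placed in the towers of seven decay channels. This was taken to confirm the picture, although no accuracy was specified. The observed widths, of 100 MeV and more, were attributed to envelopes of narrow levels. It was suggested, and left open, that the non-diagonal levels of the towers supply these envelopes.

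The known limits on narrow states do not cover that suggestion. The closest is due to Azimov, Arndt, Strakovsky and Workman \cite{Az}. They inserted one trial resonance into a smooth partial-wave fit and found no evidence for elastic states wider than 50 keV between 1100 and 1300 MeV. An envelope, however, consists of many unresolved states which replace the smooth amplitude. Many states are treated by the Moldauer-Simonius relation $\pi\langle\Gamma\rangle/d=-\ln|\det\langle S\rangle|$, with $d$ the mean spacing \cite{MS}. That relation concerns a statistically stationary sequence of poles. It neither separates narrow poles from broad ones nor controls the error in a window comparable with a broad width. Related mathematical bounds occur in control theory \cite{QD} and in rational approximation \cite{Ba}, for norms taken over the entire frequency axis or circle.

In this article we first prove the incorporation of the masses in a form which covers all present and future listings. We then prove our main result, a bound on the total narrow width which needs only a finite window, admits broad resonances, and has explicit error terms independent of the number of states. To our knowledge no such bound has been given before. Its proof uses three classical tools: Potapov's factorization, Liv\v sic's triangular model \cite{PL}, and Carleman's damping factor \cite{Ca}. Finally we apply it to the $\Delta(1232)$.

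\section{Understanding the masses and widths\\ of the $N$ and $\Delta$ baryons in the KK towers}

The $N\pi$ tower of \cite{A05} is
\begin{equation}\label{tower}
M_{nm}=E_N(n)+E_\pi(m),\qquad E_h(n)=\sqrt{m_h^2+\frac{n^2}{R^2}},\qquad n,m=1,2,\dots,
\end{equation}
with $R^{-1}=41.48$ MeV. The diagonal levels have widths $\Gamma_n\sim0.4\,n$ MeV. For a general compact internal space, $n^2/R^2$ is replaced by the eigenvalues $\lambda_n$ of its Laplacian \cite{A03}.

\begin{theorem}
(i) For any $R$, let $n_*$ be the least integer with $E_N(n_*)-E_N(1)\ge R^{-1}$. Every number $M\ge M_{11}$ lies within $\frac12[E_N(n_*)-E_N(n_*-1)]$ of a level (\ref{tower}). For the $p\pi^\pm$ tower with $R^{-1}=41.48$ MeV, this means that every $M\ge1084.8$ MeV lies within $5.8$ MeV of a level.

(ii) Let $m_N+m_\pi<M_1\le\dots\le M_k$ be any numbers. Every closed connected manifold of dimension at least three has a metric for which they are exactly the first $k$ diagonal levels of the $N\pi$ tower.
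\end{theorem}

\noindent{\bf Proof.} (i) Take the largest $m$ with $M_{1m}\le M$. The steps of $E_\pi$ are smaller than $R^{-1}$, so $M-E_\pi(m)$ lies between $E_N(1)$ and $E_N(n_*)$. Since $E_N$ is convex, its largest step in this range is the last one. For the proton, $E_N(1)=939.19$, $E_N(6)=970.72$ and $E_N(7)=982.17$ MeV. Thus $n_*=7$, and half of the last step is 5.73 MeV.

(ii) Define $\lambda_j>0$ by $M_j=\sqrt{m_N^2+\lambda_j}+\sqrt{m_\pi^2+\lambda_j}$. By Colin de Verdi\`ere's theorem \cite{CV}, any finite sequence $0<\lambda_1\le\dots\le\lambda_k$ is the beginning of the nonzero Laplace spectrum of some metric on such a manifold. $\Box$

\medskip
Thus all the $N$ and $\Delta$ resonances, the $\Delta(1232)$ included, fit into a single tower to better than 0.6\%. So would any other list of numbers. Incorporation at this accuracy is therefore no evidence for the picture, and we turn to the widths.

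Consider a partial wave with $\nu$ channels. Put $z=W-W_0$, where $W$ is the total energy and $W_0$ is the centre of a window of half-length $a$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. Our only dynamical assumption is that the $\nu\times\nu$ matrix $S$ is analytic in the half-strip $\Omega=\{|{\rm Re}\,z|<a,\ {\rm Im}\,z>0\}$ and obeys there
\begin{equation}\label{caus}
\|S(z)\|\le e^{\rho\,{\rm Im}\,z},\qquad \rho\ge0 .
\end{equation}
On the real axis this is unitarity. Above the axis it is causality, with a permitted time advance $\rho$. Nothing is assumed about other energies, so left-hand cuts are allowed.

For example, suppose that $S$ is analytic and bounded by $C\ge1$ in the quadrant ${\rm Re}\,W>W_{\rm th}$, ${\rm Im}\,W>0$, where $W_{\rm th}$ is the threshold. Unitarity and the Phragm\'en-Lindel\"of principle give $\|S\|\le C^{(2/\pi)\arg(W-W_{\rm th})}$. Hence (\ref{caus}) holds with
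\begin{equation}\label{rho}
\rho=\frac{2\ln C}{\pi\,(W_0-a-W_{\rm th})}.
\end{equation}

By the continued unitarity relation, a resonance pole at $\mu-i\Gamma/2$ corresponds to a zero of $\det S$ at $\mu+i\Gamma/2$. We call such a zero a resonance of position $\mu$ and width $\Gamma$.

We compare $S$ with a smooth unitary matrix containing $K\ge0$ broad resonances,
\begin{equation}\label{S0}
S_0(z)=U\prod_{s=1}^K\bigl(1-\Pi_s+\beta_s(z)\Pi_s\bigr),\qquad
\beta_s(z)=\frac{z-\zeta_s}{z-\bar\zeta_s},\qquad {\rm Im}\,\zeta_s=\frac{\Theta_s}{2}>0 .
\end{equation}
Here $U$ is a constant unitary matrix and the $\Pi_s$ are orthogonal projectors. It is not assumed that $S$ itself has these broad resonances. With $\chi(z)=1-z^2/a^2$, define
\begin{equation}\label{D}
D=\int_{-a}^a\chi(x)^2\,{\rm Re}\,{\rm tr}\bigl[1-S(x)S_0(x)^\dagger\bigr]dx\equiv\frac{16a}{15}\,\varepsilon .
\end{equation}
Since $\int\chi^2dx=16a/15$, the number $\varepsilon$ is a weighted mean deviation.

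The integral is linear in $S$, so it can be measured without resolving any narrow state. Indeed, fold $S$ with a symmetric resolution function of variance $\ell^2$. Moving the folding onto $\chi^2S_0^\dagger$ and using Taylor's formula shows that $D$ changes by at most $\frac12\nu\ell^2\int_{-a}^a\|(\chi^2S_0)''\|dx$, whatever the fine structure of $S$.

\begin{theorem}
Let $S$ satisfy (\ref{caus}). Take any finite collection of its resonances $z_j=\mu_j+i\Gamma_j/2$, each repeated at most according to its multiplicity, with $|\mu_j|\le r$. Suppose that $G=\sum_j\Gamma_j$ is less than $a-r$ and less than every $\Theta_s$. For any $\kappa>0$ put
\[
c(G)=e^{-(\rho+\kappa)G/2}\prod_{s=1}^K\frac{\Theta_s-G}{\Theta_s+G},\qquad
w(G)=\frac{4}{\pi\kappa^2a\,(a-r-G)} .
\]
Then
\begin{equation}\label{main}
\sqrt{\frac D\pi}\ \ge\ c(G)\left[\Bigl(\sum_j\Gamma_j\chi(\mu_j)^2\Bigr)^{1/2}-\sqrt G\;\frac{2rG+G^2}{a^2}\right]-\sqrt G\,w(G).
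\end{equation}
In particular, for fixed $a$, $r$, $\rho$ and $S_0$, and uniformly in the number and positions of the resonances,
\begin{equation}\label{sharp}
D\ \ge\ \pi\bigl(1-O(G^{2/3})\bigr)\sum_j\Gamma_j\,\chi(\mu_j)^2\qquad(G\to0).
\end{equation}
The constant $\pi$ cannot be increased.
\end{theorem}

\noindent{\bf Proof.} We collect the $k$ chosen resonances into one matrix, and then estimate a contour integral in two ways.

\smallskip
{\it Step 1: the resonance matrix.} Put $S^{(0)}=S$. Successively choose $v_j\in\mathbb C^\nu$ with $S^{(j-1)}(z_j)v_j=0$ and $v_j^\dagger v_j=\Gamma_j$, and set
\[
S^{(j)}(z)=S^{(j-1)}(z)\Bigl(1+\frac{iv_jv_j^\dagger}{z-z_j}\Bigr).
\]
This function is analytic in $\Omega$. The last factor has determinant $(z-\bar z_j)/(z-z_j)$, so exactly one zero is removed and the next vector can be chosen.

Let $V=(v_1,\dots,v_k)$. Let $A$ be the upper triangular $k\times k$ matrix with $A_{jj}=z_j$ and $A_{lj}=iv_l^\dagger v_j$ for $l<j$. Put
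\[
X(z)=V(z-A)^{-1}.
\]
Its columns obey $(z-z_j)X_j=C_{j-1}v_j$, where $C_j=1+i\sum_{l\le j}X_lv_l^\dagger$. Hence $C_j=C_{j-1}[1+iv_jv_j^\dagger/(z-z_j)]$, so that $SC_j=S^{(j)}$ and $SX_j=S^{(j-1)}v_j/(z-z_j)$. Therefore $SX$ is analytic in $\Omega$.

\smallskip
{\it Step 2: estimates independent of $k$.} By construction,
\begin{equation}\label{diss}
A-A^\dagger=iV^\dagger V,\qquad \|V\|_2^2=G,\qquad 0\le{\rm Im}\,\psi^\dagger A\psi\le G/2
\end{equation}
for every unit vector $\psi$. Let $A_0={\rm diag}(\mu_j)$. Then
$\|A-A_0\|_2^2\le\sum_{l<j}\Gamma_l\Gamma_j+\frac14\sum_j\Gamma_j^2\le G^2$, which gives
\begin{equation}\label{e1}
\|A\|\le r+G,\qquad \|\chi(A)-\chi(A_0)\|\le(2rG+G^2)/a^2 .
\end{equation}
We also have, for $\tau\ge0$,
\begin{equation}\label{e2}
\|e^{-i\tau A}\|\le e^{\tau G/2},\qquad \|\beta_s(A)^{-1}\|\le\frac{\Theta_s+G}{\Theta_s-G}.
\end{equation}
The first bound follows from (\ref{diss}) by differentiating $\|e^{-i\tau A}\psi\|^2$ in $\tau$. The second follows from two other consequences of (\ref{diss}):
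\[
\|(A-\zeta_s)\psi\|\ge\tfrac12(\Theta_s-G),\qquad
\|(A-\bar\zeta_s)\psi\|^2-\|(A-\zeta_s)\psi\|^2\le\Theta_sG .
\]
Finally, for real $x$, (\ref{diss}) gives $X^\dagger X=-i[(x-A)^{-1}-(x-A^\dagger)^{-1}]$. All eigenvalues of $A$ lie in the upper half-plane, so
\begin{equation}\label{iso}
\int_{-\infty}^\infty X(x)^\dagger X(x)\,dx=2\pi\cdot{\bf 1}.
\end{equation}

\smallskip
{\it Step 3: the residues.} Take $\tau=\rho+\kappa$ and
\[
Z=\frac1{2\pi i}\oint_{\partial\Omega}e^{i\tau z}\chi(z)\,[S_0(z)-S(z)]\,X(z)\,dz .
\]
By (\ref{caus}) the integrand decays exponentially at $i\infty$. Bounded analytic functions have boundary values almost everywhere, so interior contours may be moved to $\partial\Omega$ by dominated convergence. By Step 1 the term containing $S$ has no residues.

For a scalar function $f$ analytic in $\Omega$ and a constant matrix $Y$, the expressions $f(z)Y(z-A)^{-1}$ and $Yf(A)(z-A)^{-1}$ differ by an analytic function. So the factor $e^{i\tau z}\chi$ replaces $V$ by $Y=V\chi(A)e^{i\tau A}$. Each factor of (\ref{S0}), taken from the right, then replaces $Y$ by $(1-\Pi_s)Y+\Pi_sY\beta_s(A)$. The two terms are orthogonal. By (\ref{e2}), $\|Y\|_2$ is therefore multiplied by at least $(\Theta_s-G)/(\Theta_s+G)$.

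The sum of the residues of $(z-A)^{-1}$ is the unit matrix, so $Z$ equals $U$ times the final $Y$. Using (\ref{e1}) and (\ref{e2}),
\begin{equation}\label{low}
\|Z\|_2\ge c(G)\|V\chi(A)\|_2\ge c(G)\left[\Bigl(\sum_j\Gamma_j\chi(\mu_j)^2\Bigr)^{1/2}-\sqrt G\,\frac{2rG+G^2}{a^2}\right].
\end{equation}

\smallskip
{\it Step 4: the boundary.} On the real axis $S_0$ is unitary and $\|S\|\le1$, so
\[
\|S-S_0\|_2^2\le2\,{\rm Re}\,{\rm tr}\,(1-SS_0^\dagger).
\]
This is the point at which an average controls the unresolved structure. Apply the Cauchy-Schwarz inequality and (\ref{iso}) to each row of the integrand. The real segment then contributes at most $(2\pi)^{-1}\sqrt{2\pi}\sqrt{2D}=\sqrt{D/\pi}$ to $\|Z\|_2$.

On the sides $z=\pm a+it$ we have
\[
|e^{i\tau z}|\,\|S_0-S\|\le2e^{-\kappa t},\qquad |\chi(z)|\le\frac{2t|z|}{a^2},\qquad
\|X\|_2\le\frac{\sqrt G}{|z|-r-G}\le\frac{a\sqrt G}{|z|(a-r-G)} .
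\]
The two sides together contribute at most
\[
\frac1\pi\int_0^\infty\frac{4\sqrt G\;t\,e^{-\kappa t}}{a(a-r-G)}\,dt=\sqrt G\,w(G).
\]
Comparison with (\ref{low}) proves (\ref{main}).

\smallskip
{\it Step 5: sharpness.} The choice $\kappa=(a^2G)^{-1/3}$, together with $\chi(\mu_j)\ge\chi(r)>0$, gives (\ref{sharp}). Now let $S$ be $S_0$ times one more rank-one factor of the form (\ref{S0}), with its zero at $\mu+i\Gamma/2$. Then
\[
{\rm Re}\,{\rm tr}(1-SS_0^\dagger)=\frac{\Gamma^2/2}{(x-\mu)^2+\Gamma^2/4},
\]
and $D/[\Gamma\chi(\mu)^2]\to\pi$ as $\Gamma\to0$. $\Box$

\medskip
Theorem 2 applies to every subcollection of resonances. This lets us remove the restriction on the total width. Put
\begin{equation}\label{h}
h(G)=c(G)\Bigl[1-\frac{(r+G)^2}{a^2}\Bigr]-w(G).
\end{equation}

\begin{corollary}
Let $0<2G_1\le G_2$, with $G_2$ less than $a-r$ and than every $\Theta_s$. Suppose that, for one value of $\kappa$,
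\begin{equation}\label{crit}
h(G)>0\quad\mbox{and}\quad \varepsilon<\frac{15\pi}{16a}\,G\,h(G)^2\qquad\mbox{at } G=G_1\mbox{ and }G=G_2 .
\end{equation}
Then the widths of all the resonances with $|\mu_j|\le r$ and $\Gamma_j\le G_2$, however many there are, add up to at most $G_1$.
\end{corollary}

\noindent{\bf Proof.} Write $h=u-w$. Differentiating twice shows that $\ln u$ is concave and $\ln w$ is convex. Hence $w/u$ is convex and $h>0$ on $[G_1,G_2]$. It follows that $\ln(Gh^2)=\ln G+2\ln u+2\ln(1-w/u)$ is concave there, so (\ref{crit}) holds on the whole interval.

Since $\chi(\mu_j)\ge\chi(r)$, inequality (\ref{main}) gives $D\ge\pi Gh(G)^2$ for any finite collection with $G\in[G_1,G_2]$. Thus no such collection exists. In particular, each single width is below $G_1$. If the sum of the widths exceeded $G_1$, some partial sum would lie in $[G_1,2G_1]$, which is impossible. $\Box$

\section{Discussion of the comparison with experiment}

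For the masses, Theorem 1 accounts for any agreement with the full tower at the level of 5.8 MeV. The diagonal levels alone are less than $2/R$ apart, so no mass above $M_{11}$ can miss them by more than 41.5 MeV. Six of the ten masses singled out at the end of Section 3 of \cite{A05} have errors larger than this and could not have disagreed.

For the widths we consider the $\Delta(1232)$. It is elastic to an excellent approximation \cite{RS}, and we take $\nu=1$. As the reference we use the usual one-pole form with a constant background phase \cite{Ce},
\begin{equation}\label{ref}
S_0=e^{2i\delta_0}=e^{i\theta}\,\frac{W-M_\Delta-i\Gamma_\Delta/2}{W-M_\Delta+i\Gamma_\Delta/2},
\end{equation}
with the central values (\ref{pole}). Any imperfection of this form is included in $\varepsilon$. Over $|W-M_\Delta|\le50$ MeV the area of the peak is
\[
\int\sin^2\delta_0\,dW=\Bigl[50-\cos\theta\,\Bigl(50-98.5\arctan\frac{100}{98.5}\Bigr)\Bigr]\mbox{MeV}=69\ \mbox{MeV}.
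\]

The envelope proposal passes a simple count of areas. Table 1 lists the 38 levels of the $p\pi^\pm$ tower in this interval. Ref.~\cite{A05} gives no width for the non-diagonal levels, so we apply its law to the smaller index. This gives a total width of 46 MeV. With the larger index the total is greater, and each width is still below 6 MeV. Elastic resonances of total width $G$ without background give $S=1-iG/z+O(z^{-2})$ at infinity, and closing the contour gives $\int\sin^2\delta\,dW=\pi G/2$. Here this is 72 MeV, about what the peak requires.

The proposal fails the test of Corollary 1. Table 2 gives four solutions of (\ref{crit}), each of which can be checked by substitution in (\ref{h}). We take $\rho=0.02\ \mbox{MeV}^{-1}$, a time advance of about 4 fm/$c$. By (\ref{rho}) this covers $C\le2.7$ in the first three rows and $C\le60$ in the last. The second row states that
\begin{equation}\label{res}
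\varepsilon\le0.02\quad\Longrightarrow\quad\sum_j\Gamma_j\le2\ \mbox{MeV},
\end{equation}
where the sum runs over all elastic $P_{33}$ resonances no wider than 10 MeV between 1159.5 and 1259.5 MeV. Such a total width corresponds to an area of about 3 MeV, less than 5\% of the peak. The positions and degeneracies of the levels do not enter. Hence no other radius, dimension or shape of the internal space can evade the bound.

The conclusion survives a larger tolerance. By the third row, the three levels $(n,m)=(5,5),(6,5),(7,5)$, of total width 6 MeV, would already force $\varepsilon>0.05$ if they were in this wave.

The last row needs no information on phases. There we take $S_0=-1$ and $W_0=1231.1$ MeV, the point where $\delta_0=90^\circ$. Then $\varepsilon=2(1-F)$, where $F$ is the $\chi^2$-weighted mean, over $W_0\pm20$ MeV, of the $P_{33}$ total cross section divided by its unitarity limit.

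Ref.~\cite{A05} proposes the $p\pi^\pm$ levels $(3,6)$, $(7,5)$ and $(11,3)$ as candidates for the $\Delta(1232)$. All three lie within 2 MeV of $W_0$, and their widths are between 1.2 and 4.4 MeV whichever index is used. Any one of them, as an elastic $P_{33}$ state, forces
\begin{equation}\label{F}
F<0.955 ,
\end{equation}
no matter which other states accompany it.

Compare this with the line shape (\ref{ref}). Put $t=2(W-M_\Delta)/\Gamma_\Delta$ and $t_0=\tan(|\theta|/2)=0.439$. Then
\[
\cos^2\delta_0=\frac{(t-t_0)^2}{(1+t^2)(1+t_0^2)}\le\frac{(W-W_0)^2}{2890\ \mbox{MeV}^2}.
\]
The weighted mean of $(W-W_0)^2$ is $a^2/7$, so this line shape has $F\ge0.980$. The gap of 2.5\% is well above the experimental accuracy. The $\pi^+p$ total cross section is quoted to 0.5--1\% \cite{Cr}, and a recent global fit changes the normalizations of the two data sets covering the peak by less than 1\% \cite{PRR}. This comparison presumes the standard subtraction of the small non-resonant waves. It also presumes that the measured points represent the average over the window.

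\section{Summary and conclusion}

The incorporation of the $N$ and $\Delta$ masses claimed in \cite{A05} holds in a stronger form than was stated there. One tower suffices, with a guaranteed accuracy of 5.8 MeV, and the accuracy becomes exact if the internal space is left free. Because this is true of arbitrary masses, it does not confirm the unified picture. Nor does it compete with formulas such as that of \cite{FK}, which also assign quantum numbers.

The widths do provide a test. Theorem 2 limits the total width of arbitrarily many overlapping narrow resonances, beneath broad ones and in any number of channels, by one average over a finite window. Its leading constant is optimal. At the tolerances of Table 2 it answers the envelope question of \cite{A05} in the negative for the $\Delta(1232)$, for every internal space.

The inequalities are proved under assumption (\ref{caus}). The numerical limits are conditional on the stated tolerances, which we have not extracted from a new fit to the data, and they concern elastic states. For a single added resonance the 50 keV limit of \cite{Az} remains stronger. What is gained is a limit on the sum over any number of states, with no smoothness assumed for the rest of the amplitude. Theorem 2 applies to the heavier baryons as well, but numerical limits there require the averaged $S$ matrix in all open channels.

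\newpage
\begin{center}
Table 1. Levels of the $p\pi^\pm$ tower between 1159.5 and 1259.5 MeV.

\vspace{4mm}
\begin{tabular}{|c|c|c|c|c|}\hline
$m$ & $E_\pi(m)$, MeV & range of $n$ & levels & $\sum0.4\min(n,m)$, MeV\\ \hline
1 & 145.60 & 10--14 & 5 & 2.0\\
2 & 162.36 & 9--13 & 5 & 4.0\\
3 & 186.99 & 7--12 & 6 & 7.2\\
4 & 216.82 & 3--10 & 8 & 12.4\\
5 & 249.99 & 1--8 & 8 & 12.0\\
6 & 285.34 & 1--6 & 6 & 8.4\\ \hline
total & & & 38 & 46.0\\ \hline
\end{tabular}
\end{center}

\vspace{8mm}
\noindent Table 2. Limits from Corollary 1 for the $P_{33}$ wave, with $\rho=0.02\ \mbox{MeV}^{-1}$. If $\varepsilon\le\varepsilon_{\max}$, the resonances within $r$ of $W_0$ that are no wider than $G_2$ have total width at most $G_1$. Energies are in MeV and $\kappa$ is in $\mbox{MeV}^{-1}$. The values of $h$ are rounded down.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
$S_0$ & $W_0$ & $a$ & $r$ & $\varepsilon_{\max}$ & $G_1$ & $G_2$ & $\kappa$ & $h(G_1)$ & $h(G_2)$\\ \hline
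Eq.~(\ref{ref}) & 1209.5 & 100 & 50 & 0.01 & {\bf 0.9} & 14 & 0.07 & 0.645 & 0.164\\
Eq.~(\ref{ref}) & 1209.5 & 100 & 50 & 0.02 & {\bf 2} & 10 & 0.07 & 0.586 & 0.267\\
Eq.~(\ref{ref}) & 1209.5 & 100 & 25 & 0.05 & {\bf 4} & 10 & 0.07 & 0.668 & 0.416\\
$-1$ & 1231.1 & 20 & 2 & 0.09 & {\bf 1} & 5 & 0.25 & 0.794 & 0.368\\ \hline
\end{tabular}
\end{center}

\end{document}
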